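\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\title{A Brownian bridge bound and the Parabolic Anderson model on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Chen, Neel and Ouyang: under Dalang's condition, the parabolic Anderson model on a compact Riemannian manifold is well posed for every finite initial measure, and its moments are controlled by the homogeneous solution. Their analysis of geodesics and the cut locus is replaced by a sup-norm bound on the Brownian bridge density, which follows from the maximum principle. The solution is then obtained from a single contraction. We also recover their exponential lower bound on moments, without comparison principles.
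\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, without boundary. We study the parabolic Anderson model (PAM)
\begin{equation}\label{eq:SHE}
\begin{cases}
\partial_t u(t,x)=\frac12\Delta u(t,x)+\beta u(t,x)\dot W(t,x), & t>0,\ x\in M,\\
u(0,\cdot)=\mu,
\end{cases}
\end{equation}
where $\beta>0$ and $\mu$ is a finite nonnegative measure. The Gaussian noise $W=W_{\alpha,\rho}$ is white in time. Its spatial covariance is $(-\Delta)^{-\alpha}$ on functions of mean zero and $\rho$ on constants, with $\alpha>0$ and $\rho\geq0$. If $P_t(x,y)$ denotes the heat kernel of $\frac12\Delta$ and $J_\mu(t,x):=\int_MP_t(x,y)\mu(dy)$, the equation is read in the mild form
\begin{equation}\label{eq:mild}
u(t,x)=J_\mu(t,x)+\beta\,\cI u(t,x),\qquad
\cI u(t,x):=\int_0^t\!\int_M P_{t-s}(x,z)u(s,z)\,W(ds,dz).
\end{equation}

\medskip

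Measure-valued initial data were treated on Euclidean space in \cite{CD15,CK19} and on the torus in \cite{COV23}. For such data, the role usually played by Brownian motion passes to the Brownian bridge, whose density at time $s$ is
\[
P_{t,x,y}(s,z)=\frac{P_s(x,z)P_{t-s}(z,y)}{P_t(x,y)}.
\]
The existing proofs on curved spaces replace these three heat kernels by Gaussian functions. One must then locate the minimizers of a combination of three squared distances, and so understand the minimizing geodesics from $x$ to $y$. Chen and Ouyang \cite{CO25} did this under non-positive curvature. Chen, Neel and Ouyang \cite{CNO26} removed the curvature assumption. They use hinge comparison with spheres for nearby points, a heat kernel bound adapted to the cut locus for distant points, and an induction in which the Gaussian exponent changes at every step.

\medskip

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{CNO26}, which we state with explicit constants.

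\begin{theorem}\label{thm:main}
Let $\alpha>(d-2)/2$ and let $\mu$ be a finite measure on $M$. Then \eqref{eq:SHE} has a unique random field solution $\{u(t,x)\}_{t>0,x\in M}$ in the sense of Definition \ref{def:mild}. For every $p\geq2$, the solution is $L^p(\Omega)$-continuous on $(0,\infty)\times M$ and
\[
\E[|u(t,x)|^p]^{1/p}\leq 2J_\mu(t,x)e^{\theta t},\qquad \theta=1+(C\beta^2p)^{1/(1-\gamma)}.
\]
Here $\gamma$ is any number such that
\begin{equation}\label{eq:gamma}
0<\gamma<1\qquad\text{and}\qquad \tfrac d2-\alpha\leq\gamma<\tfrac d2,
\end{equation}
and $C$ depends only on $M,\alpha,\rho$ and $\gamma$.
\end{theorem}

Such a $\gamma$ exists precisely because of Dalang's condition $\alpha>(d-2)/2$. When $\alpha<d/2$ one may take $\gamma=d/2-\alpha$.

\medskip

The point of the proof is that we do not need to know where the bridge concentrates. It is enough to know how large its density can be. There are two ingredients.
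\begin{itemize}
\item[(1)] Up to a constant, $\log P_{t,x,y}(s,\cdot)$ is a sum of two logarithms of heat kernels. A lower bound on $\Delta\log P_t$ therefore passes to the bridge, and the normalizing factor $P_t(x,y)$ never has to be estimated. A mean value inequality then gives
\[
P_{t,x,y}(s,z)\leq C\big(s\wedge(t-s)\wedge1\big)^{-d/2}\qquad\text{for all }x,y,z\in M.
\]
\item[(2)] This bound concerns the exact heat kernel. It makes $\beta\cI$ a contraction for the norm with weight $e^{\theta t}J_\mu(t,x)$, so existence and the moment bound come at once for each $p$.
\end{itemize}

Several of the underlying ideas are known. The lower bound on $\Delta\log P_t$ in Lemma \ref{lem:LY} is a crude form of the sharp Li--Yau inequality on closed manifolds, for which see Zhang \cite{Zha21} and Song, Wu and Zhu \cite{SWZ23}. We include a complete proof, which uses Hamilton's device \cite{Ham93} of absorbing curvature terms into the logarithm of the solution. The closest precedent we know for (1) is the work of Gigli and Tamanini \cite{GT17}, who use the Li--Yau and Hamilton estimates to bound the densities of entropic interpolations between bounded marginals. In (2), measuring a perturbation against the unperturbed kernel parallels the relative Kato condition of \cite{BHJ08}, and exponentially weighted moment norms are used as in \cite{FK09}. What we add is the short derivation of the bridge bound and the observation that it suffices for Theorem \ref{thm:main}.

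\medskip

The second main result of \cite{CNO26} is an exponential lower bound on moments, proved there through H\"older regularity and a strong comparison principle. It too has a short proof.

\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:main}, for all $p\geq2$, $t>0$ and $x\in M$,
\[
\E[|u(t,x)|^p]\geq J_\mu(t,x)^p\exp\Big(\frac{p(p-1)}{2}\,\frac{\beta^2\rho}{m_0}\,t\Big),
\]
where $m_0$ is the volume of $M$. In particular, $\liminf_{t\to\infty}\frac1t\log\E[|u(t,x)|^p]>0$ if $\rho>0$ and $\mu\neq0$.
\end{theorem}

For $p=2$ this is the rate found in \cite{CO25,CNO26}.

\medskip

Section 2 records the classical facts we use and defines the noise and the solution. Section 3 proves the bridge bound and then Theorem \ref{thm:main}. Section 4 proves Theorem \ref{thm:lower}.

\subsection{Notations}

\begin{itemize}
\item $C$ and $c$ are positive constants depending only on $M,\alpha,\rho,\gamma$. They may change from line to line.
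\item $m$ is the volume measure, $m_0=m(M)$, and $P_tf(x)=\int_MP_t(x,y)f(y)m(dy)$.
\item $K\geq0$ is a constant with $\Ric\geq-K$, which exists by compactness.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Random fields that are modifications of each other are identified.
\item For $0<s<t$ we write $\tau(s,t):=s\wedge(t-s)\wedge1$.
\end{itemize}

\section{Preliminaries}

\subsection{Bounds of the heat kernel}

The heat kernel is smooth, symmetric and of total mass one. The only estimates on it that we quote are the following, which carry no information about the relative position of $x$ and $y$.

\begin{proposition}
For all $x,y\in M$,
\begin{align}
e^{-C/(t\wedge1)}\leq P_t(x,y)&\leq C(t\wedge1)^{-d/2}, && t>0,\label{eq:HK}\\
|P_t(x,y)-m_0^{-1}|&\leq Ce^{-ct}, && t\geq1.\label{eq:gap}
\end{align}
\end{proposition}

For $t\leq1$, \eqref{eq:HK} is contained in the classical Gaussian bounds \cite{LY86,SC92}, since $M$ has finite diameter. For $t>1$ it follows because $P_t(x,y)$ is an average of values of $P_1$. The estimate \eqref{eq:gap} is the usual consequence of the spectral gap.

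\subsection{Colored Noise and Mild Solution}

Let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of $-\Delta$. If $\varphi,\psi\in L^2(M)$ have coefficients $a_n,b_n$ in an orthonormal eigenbasis, set
\begin{equation}\label{eq:cov}
\langle\varphi,\psi\rangle_{\alpha,\rho}:=\rho a_0b_0+\sum_{n\geq1}\frac{a_nb_n}{\lambda_n^\alpha}
=\iint_{M^2}G(z,z')\varphi(z)\psi(z')\,m(dz)m(dz'),
\end{equation}
where
\[
G(z,z')=\frac{\rho}{m_0}+c_\alpha\int_0^\infty r^{\alpha-1}\Big(P_r(z,z')-\frac1{m_0}\Big)dr,\qquad c_\alpha=\frac{1}{2^\alpha\Gamma(\alpha)}.
\]
The value of $c_\alpha>0$ plays no role below. As in \cite{CO25,CNO26}, $W$ is the centered Gaussian noise with covariance $\int_0^\infty\langle\varphi(s,\cdot),\psi(s,\cdot)\rangle_{\alpha,\rho}\,ds$, and $(\mathcal F_t)$ is its completed natural filtration.

By \eqref{eq:gap}, $G=G_0+c_\alpha\int_0^1r^{\alpha-1}P_r\,dr$ with $G_0$ continuous on $M^2$. We dominate $G$ by the kernel
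\begin{equation}\label{eq:R}
R:=\sup|G_0|+c_\alpha\int_0^1r^{\alpha-1}P_r\,dr,\qquad\text{which satisfies}\qquad |G|\leq R\leq|G|+2\sup|G_0|,
\end{equation}
and we put
\[
\cE(f,g):=\iint_{M^2}R(z,z')|f(z)||g(z')|\,m(dz)m(dz'),\qquad \cE(f):=\cE(f,f).
\]
The kernel $R$ is nonnegative and positive semidefinite, because each $P_r$ is. Hence $\cE(f,g)^2\leq\cE(f)\cE(g)$, and $\cE(\cdot)^{1/2}$ satisfies the triangle inequality.

We use the following standard properties of the It\^o--Walsh integral \cite{Wal86,Dal99,Kho14}. Let $\Phi$ be adapted and jointly measurable, with $\E\int_0^T\cE(\Phi(s,\cdot))ds<\infty$. Then $N_t=\int_0^t\int_M\Phi\,dW$, $t\leq T$, is a continuous square integrable martingale with
\[
\langle N\rangle_t=\int_0^t\iint_{M^2}G(z,z')\Phi(s,z)\Phi(s,z')\,m(dz)m(dz')\,ds.
\]
For $p\geq2$, the Burkholder--Davis--Gundy inequality $\|N_t\|_p^2\leq4p\|\langle N\rangle_t\|_{p/2}$ and the inequalities of Minkowski and Cauchy--Schwarz give
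\begin{equation}\label{eq:BDG}
\|N_t\|_p^2\leq4p\int_0^t\cE\big(\|\Phi(s,\cdot)\|_p\big)\,ds.
\end{equation}
Also, an adapted $L^2(\Omega)$-continuous field has a predictable modification, which we always select.

\begin{definition}\label{def:mild}
A random field $\{u(t,x)\}_{t>0,x\in M}$ is a mild solution of \eqref{eq:SHE} if it is jointly measurable and, for every $(t,x)$,
\begin{enumerate}[label=(\roman*)]
\item $u(t,x)$ is $\mathcal F_t$-measurable;
\item $\E\int_0^t\cE\big(P_{t-s}(x,\cdot)u(s,\cdot)\big)ds<\infty$;
\item \eqref{eq:mild} holds almost surely.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite[Definition 2.6]{CNO26} the integrability condition is written with the kernel $G$. Condition (ii) says exactly that the integral there converges absolutely. Indeed, $G$ is lower semicontinuous. It is positive on the diagonal, since $P_r(z,z)\geq1/m_0$, with strict inequality for small $r$. So $G\geq c$ near the diagonal, and covering $M$ by finitely many small balls gives $(\int|f|\,dm)^2\leq C\iint|G(z,z')f(z)f(z')|\,m(dz)m(dz')$. By \eqref{eq:R}, the last integral is therefore comparable to $\cE(f)$.
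\end{remark}

\section{Proof of Theorem \ref{thm:main}}

All the geometry in the proof is contained in the following estimate.

\begin{theorem}\label{thm:bridge}
For all $0<s<t$ and $x,y,z\in M$,
\begin{equation}\label{eq:bridge}
P_s(x,z)P_{t-s}(z,y)\leq C\,\tau(s,t)^{-d/2}P_t(x,y).
\end{equation}
\end{theorem}

We prove it in Section \ref{sec:bridge}, integrate it against the covariance in Section \ref{sec:int}, and solve the equation in Section \ref{sec:wp}.

\subsection{Bounding the Brownian Bridge Density}\label{sec:bridge}

\begin{lemma}\label{lem:LY}
For all $t>0$ and $x\in M$, we have $\Delta\log P_t(x,\cdot)\geq-C/(t\wedge1)$ on $M$.
\end{lemma}

\begin{proof}
Let $\delta=(t\wedge1)/2$. By \eqref{eq:HK}, with $A=C\delta^{-d/2}$, the smooth function
\[
v(r,z):=\log\big(P_{t-\delta+r}(x,z)/A\big),\qquad (r,z)\in[0,\delta]\times M,
\]
satisfies $-C/\delta\leq v\leq0$. It solves $\partial_rv=\frac12\Delta v+\frac12|\nabla v|^2$. For the operator $L:=\partial_r-\frac12\Delta-\langle\nabla v,\nabla\,\cdot\,\rangle$, this equation and Bochner's formula give
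\[
Lv=-\tfrac12|\nabla v|^2,\qquad
L\Delta v=|\Hess v|^2+\Ric(\nabla v,\nabla v)\geq\tfrac1d(\Delta v)^2-K|\nabla v|^2.
\]
The gradient terms cancel for $w:=2Kv-\Delta v$, leaving $Lw\leq-(\Delta v)^2/d$.

Suppose that $rw$ has a positive maximum on $[0,\delta]\times M$. At a point where it is attained we have $r>0$ and $L(rw)\geq0$. Also $-\Delta v\geq w>0$ there, because $v\leq0$. Thus
\[
0\leq L(rw)=w+rLw\leq w-rw^2/d
\]
at that point, which means that the maximum is at most $d$. So $rw\leq d$ everywhere. Taking $r=\delta$,
\[
-\Delta\log P_t(x,\cdot)=w-2Kv\leq(d+2KC)/\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Let $q(z)=P_s(x,z)P_{t-s}(z,y)$ and $\tau=\tau(s,t)$. Applying Lemma \ref{lem:LY} to both factors,
\[
\Delta q=q\big(\Delta\log q+|\nabla\log q|^2\big)\geq-\frac{2C}{\tau}\,q.
\]
Therefore $\partial_rP_rq=\frac12P_r\Delta q\geq-(C/\tau)P_rq$, and $r\mapsto e^{Cr/\tau}P_rq(z)$ is nondecreasing. Comparing $r=0$ with $r=\tau$ and using \eqref{eq:HK}, we get
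\[
q(z)\leq e^CP_\tau q(z)\leq C\tau^{-d/2}\int_Mq\,dm=C\tau^{-d/2}P_t(x,y).\qedhere
\]
\end{proof}

\subsection{Integral Estimates}\label{sec:int}

From now on $\gamma$ is fixed as in \eqref{eq:gamma}.

\begin{lemma}
For every finite measure $\mu$, all $0<s<t$ and all $x\in M$,
\begin{align}
\cE\big(J_\mu(s,\cdot)\big)&\leq C\mu(M)^2(s\wedge1)^{-\gamma},\label{eq:E1}\\
\cE\big(P_{t-s}(x,\cdot)J_\mu(s,\cdot)\big)&\leq CJ_\mu(t,x)^2\,\tau(s,t)^{-\gamma}.\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Let $f\geq0$ have integral $a$, and suppose that $f\leq Ca\tau^{-d/2}$ for some $\tau\in(0,1]$. For $r\leq1$ we can bound $P_rf$ either by $\sup f$ or by \eqref{eq:HK}, so $P_rf\leq Ca(r\vee\tau)^{-d/2}$. Moreover $r^\alpha\leq r^{d/2-\gamma}$ for such $r$. Since $0<\gamma<d/2$, it follows that
\[
\cE(f)\leq Ca^2\Big(1+\int_0^\infty r^{d/2-\gamma-1}(r\vee\tau)^{-d/2}\,dr\Big)\leq Ca^2\tau^{-\gamma}.
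\]
For \eqref{eq:E1}, take $f=J_\mu(s,\cdot)$, $a=\mu(M)$ and $\tau=s\wedge1$; the hypothesis holds by \eqref{eq:HK}. For \eqref{eq:E2}, take $f=P_{t-s}(x,\cdot)J_\mu(s,\cdot)$, $a=J_\mu(t,x)$ and $\tau=\tau(s,t)$; the hypothesis follows by integrating Theorem \ref{thm:bridge} against $\mu$.
\end{proof}

Since $\tau(s,t)^{-\gamma}\leq1+s^{-\gamma}+(t-s)^{-\gamma}$ and $\gamma<1$, we have
\begin{equation}\label{eq:T1}
\int_I\tau(s,t)^{-\gamma}ds\leq C\eps^{1-\gamma}\quad\text{for every interval $I\subset(0,t)$ of length at most $\eps\leq1$}.
\end{equation}
Cutting $(0,t)$ into intervals of length at most $1/\theta$, starting from $t$, and summing a geometric series, we obtain
\begin{equation}\label{eq:T2}
\int_0^te^{-2\theta(t-s)}\tau(s,t)^{-\gamma}ds\leq C\theta^{\gamma-1},\qquad t>0,\ \theta\geq1.
\end{equation}

\subsection{Well-Posedness and Moment Upper Bound}\label{sec:wp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
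If $\mu=0$, then $u=0$ is a solution and only Step 4 is needed. Otherwise $J_\mu>0$. Fix $p\geq2$ and $\theta\geq1$. Let $X$ be the space of adapted fields $v$ that are $L^p(\Omega)$-continuous on $(0,\infty)\times M$ and satisfy
\[
\|v\|_X:=\sup_{t>0,\,x\in M}\frac{\|v(t,x)\|_p}{e^{\theta t}J_\mu(t,x)}<\infty.
\]
Convergence in this norm implies locally uniform convergence in $L^p(\Omega)$, so $X$ is a Banach space.

\medskip
\emph{Step 1: the norm of $\cI v$.} Let $v\in X$. By \eqref{eq:E2},
\begin{equation}\label{eq:key}
\cE\big(P_{t-s}(x,\cdot)\|v(s,\cdot)\|_p\big)\leq C\|v\|_X^2\,e^{2\theta s}J_\mu(t,x)^2\,\tau(s,t)^{-\gamma}.
\end{equation}
This is integrable in $s\in(0,t)$. Hence $v$ satisfies condition (ii) of Definition \ref{def:mild}, and $\cI v$ is a well defined adapted field. By \eqref{eq:BDG} and \eqref{eq:T2}, there is a constant $C_1$, independent of $p$, $\theta$ and $\mu$, such that
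\begin{equation}\label{eq:norm}
\|\cI v\|_X^2\leq C_1\,p\,\theta^{\gamma-1}\|v\|_X^2.
\end{equation}

\emph{Step 2: continuity of $\cI v$.} For $0<\eps\leq1$, let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\eps/2]$ and to $1$ on $[\eps,\infty)$. Define $\cI_\eps$ like $\cI$, but with $P_r$ replaced by $Q_r:=\chi(r)P_r$, where $Q_r=0$ for $r\leq0$. For $t,t'\leq T$, \eqref{eq:BDG} gives
\begin{multline*}
\|\cI_\eps v(t,x)-\cI_\eps v(t',x')\|_p^2\\
\leq4p\,e^{2\theta T}\|v\|_X^2\sup_{s\in[0,T],\,z\in M}|Q_{t-s}(x,z)-Q_{t'-s}(x',z)|^2\int_0^T\cE\big(J_\mu(s,\cdot)\big)ds.
\end{multline*}
The integral is finite by \eqref{eq:E1}, and $Q$ is uniformly continuous on $[-T,T]\times M^2$. So $\cI_\eps v$ is $L^p(\Omega)$-continuous. By \eqref{eq:BDG}, \eqref{eq:key} and \eqref{eq:T1},
\[
\|\cI v-\cI_\eps v\|_X^2\leq Cp\,\eps^{1-\gamma}\|v\|_X^2.
\]
Letting $\eps\downarrow0$ shows that $\cI v\in X$.

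\medskip
\emph{Step 3: existence and the moment bound.} Take $\theta=1+(4C_1\beta^2p)^{1/(1-\gamma)}$. By \eqref{eq:norm}, the operator $\beta\cI$ has norm at most $1/2$ on $X$. Since $J_\mu\in X$ and $\|J_\mu\|_X\leq1$, the field
\[
u:=\sum_{n\geq0}(\beta\cI)^nJ_\mu\in X
\]
solves \eqref{eq:mild} and satisfies $\|u\|_X\leq2$. This is the asserted moment bound. By the next step, $u$ does not depend on $p$.

\medskip
\emph{Step 4: uniqueness.} Let $v$ be the difference of any two mild solutions, not assumed to lie in $X$. Then $v$ satisfies (ii) and $v=\beta\cI v$. Set
\[
g(t,x,x'):=\E[v(t,x)v(t,x')],\qquad h(t):=\iint_{M^2}R(x,x')|g(t,x,x')|\,m(dx)m(dx').
\]
Fix $T>0$. We have $h(s)\leq\E\,\cE(v(s,\cdot))$, and $P_{T+1-s}\geq c$ for $s\leq T$ by \eqref{eq:HK}. So (ii), used at time $T+1$, shows that $h\in L^1(0,T)$. By It\^o's isometry,
\begin{equation}\label{eq:g}
|g(t,x,x')|\leq\beta^2\int_0^t\iint_{M^2}P_{t-s}(x,z)P_{t-s}(x',z')R(z,z')|g(s,z,z')|\,m(dz)m(dz')\,ds.
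\end{equation}
Cauchy--Schwarz and \eqref{eq:E1} for Dirac masses give $\cE(P_r(\cdot,z),P_r(\cdot,z'))\leq C(r\wedge1)^{-\gamma}$. Integrating \eqref{eq:g} against $R(x,x')$ therefore yields
\[
h(t)\leq C\beta^2\int_0^t\big((t-s)\wedge1\big)^{-\gamma}h(s)\,ds.
\]
Consequently, for every $\lambda>0$,
\[
\int_0^Te^{-\lambda t}h(t)\,dt\leq\Big(C\beta^2\int_0^\infty e^{-\lambda r}(r\wedge1)^{-\gamma}dr\Big)\int_0^Te^{-\lambda t}h(t)\,dt.
\]
The factor in parentheses is less than $1$ for large $\lambda$, so $h=0$ almost everywhere on $(0,T)$. Now \eqref{eq:g} gives $\E[v(t,x)^2]=0$ for every $t\leq T$ and $x\in M$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\section{Moment Lower Bound}

We keep only the constant mode of the noise. Since $a_0=m_0^{-1/2}\int_M\varphi\,dm$ in \eqref{eq:cov},
\begin{equation}\label{eq:mode}
\langle\varphi,\varphi\rangle_{\alpha,\rho}\geq\frac{\rho}{m_0}\Big(\int_M\varphi\,dm\Big)^2,\qquad\varphi\in L^2(M).
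\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $\mu\neq0$. Fix $(t,x)$, let $\Phi_s:=P_{t-s}(x,\cdot)u(s,\cdot)$, and consider the continuous martingale
\[
N_s:=J_\mu(t,x)+\beta\int_0^s\!\int_M\Phi_r(z)\,W(dr,dz),\qquad0\leq s\leq t.
\]
It ends at $N_t=u(t,x)$, so it has moments of all orders.

For $0<s<t$, integrate the mild equation for $u(s,y)$ against $P_{t-s}(x,y)m(dy)$. By \eqref{eq:key}, the integral in condition (ii) at $(s,y)$ is bounded uniformly in $y$, so the stochastic Fubini theorem \cite[Theorem 2.6]{Wal86} applies. Together with the semigroup property it gives $N_s=\int_M\Phi_s\,dm$ almost surely. Moreover $\Phi_s\in L^2(M)$ almost surely, by the moment bound. Thus \eqref{eq:mode} implies
\[
d\langle N\rangle_s=\beta^2\langle\Phi_s,\Phi_s\rangle_{\alpha,\rho}\,ds\geq\frac{\beta^2\rho}{m_0}N_s^2\,ds.
\]
By It\^o's formula, $\psi(s):=\E[|N_s|^p]$ satisfies $\psi(s)=\psi(0)+\frac{p(p-1)}2\,\E\int_0^s|N_r|^{p-2}d\langle N\rangle_r$. So $\psi$ is absolutely continuous and
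\[
\psi'\geq\frac{p(p-1)}2\,\frac{\beta^2\rho}{m_0}\,\psi\quad\text{almost everywhere on }(0,t).
\]
As $\psi(0)=J_\mu(t,x)^p$ and $\psi(t)=\E[|u(t,x)|^p]$, the first assertion follows. The second follows from it, because $J_\mu(t,x)\geq c\,\mu(M)$ for $t\geq1$ by \eqref{eq:HK}.
\end{proof}

\end{document}
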